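# A short proof that plethories in characteristic zero are linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson proved that every plethory over a field of characteristic zero is linear, using the structure theory of algebraic groups and the Milnor–Moore theorem. We give a proof that uses only Yoneda's lemma and linear algebra. It rests on the fact that the translation $t\mapsto t+1$ of $\mathbb Q$ is conjugate to each of its positive powers. The proof extends to all noetherian and all reduced $\mathbb Q$-algebras.

## 1. Introduction

Plethories, introduced by Tall and Wraith [TW] and developed by Borger and Wieland [BW], are the objects that act on commutative algebras. The following theorem answered a question of Bergman–Hausknecht [BH, p. 336] and Borger–Wieland. The definitions are recalled in §2.

**Theorem** (Carlson [C, Theorem 1.1]). *Every plethory $P$ over a field $k$ of characteristic zero is linear. More precisely, its additive elements form a cocommutative twisted bialgebra $L$, and the canonical map $S(L)\to P$ is an isomorphism of plethories.*

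**Previous work.** The only earlier proof I know is Carlson's. It studies the ring scheme $\operatorname{Spec}P$ in five steps.

1. An affine ring scheme is a filtered limit of ring schemes of finite type.
2. A $k$-algebra scheme of finite type is connected. This uses the connected–étale sequence.
3. A connected ring scheme of finite type is unipotent. This extends work of Greenberg [G], and uses the largest subgroup of multiplicative type and the rigidity of such groups.
4. The Milnor–Moore theorem then shows that $P$ is a symmetric algebra.
5. The bialgebra structure on $L$ is quoted from [BW].

**What is new.** Lemma 1 below, a one-paragraph argument about the eigenvalues of a single matrix, replaces steps 1–3. It gives a grading of $P$ directly. With that grading, step 4 becomes an explicit formula for the inverse of $S(L)\to P$, and step 5 becomes a short verification. The proof uses no reduction to finite type, no theory of group schemes and no structure theorem for Hopf algebras. All of it is in §3.

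The method also gives a stronger result. In §4 we extend the theorem to noetherian or reduced $\mathbb Q$-algebras. Borger and Wieland raised the question over $\mathbb Q$-algebras [BW, Introduction], and to my knowledge these cases are new.

**Credit for ideas.** The eigenvalue argument is adapted from Grothendieck's proof of the monodromy theorem [ST, Appendix]. Weight decompositions (compare [P]) and polarization are classical. For modules over the ring scheme $\mathbb G_a$, the conclusion of Lemma 3 is known; see [M, Proposition 2.1.24] and [B, Theorem 11.6]. Those results assume that scalars act algebraically. The definition of a plethory gives only an action of the abstract field, and Lemma 1 closes this gap. None of these results is used below.

## 2. Definitions

All $k$-algebras are commutative and unital, $\otimes$ means $\otimes_k$, and $\mathbb N=\{0,1,2,\dots\}$.

**Birings.** A *biring* over $k$ is a $k$-algebra $P$ together with a $k$-algebra structure on
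$$W(R)=\operatorname{Hom}_{k\text{-alg}}(P,R),$$
natural in the $k$-algebra $R$. For $f\in P$ and $x\in W(R)$, we write $f(x)$ for the image of $f$ under $x$. Operations inside the argument of $f$ are those of $W(R)$. For $c\in k$ we also write $c$ for $c\cdot 1\in W(R)$. By naturality, $f(c)$ is given by a scalar in $k$ that does not depend on $R$.

By Yoneda's lemma, $P^{\otimes m}$ is the algebra of all natural functions $W(R)^m\to R$. In particular, *every natural function of several variables is a finite sum of products of functions of one variable.* For example, $f(x+y)$ and $f(xy)$ are the coaddition and comultiplication of $f$. We call $f$ *additive*, or primitive, if $f(x+y)=f(x)+f(y)$.

**Plethories.** A *plethory* is a biring with a comonad structure on $W$. The counit is a natural $k$-algebra map $W(R)\to R$, and so is an element $e\in P$. The comultiplication is a natural $k$-algebra map $\gamma\colon W(R)\to W(W(R))$. For $f,g\in P$, put
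$$g_*x=g(\gamma x)\in W(R),\qquad (f\circ g)(x)=f(g_*x).$$
The comonad axioms say that $\circ$ is associative with unit $e$. In particular, $e_*x=x$.

**Linear plethories** [BW]. A *cocommutative twisted bialgebra* is an associative ring $(L,\circ,e)$ with a ring map $\iota\colon k\to L$ and a cocommutative coalgebra structure $(\Delta,\varepsilon)$ on the left $k$-module $L$. Writing $\Delta a=\sum a'\otimes a''$, we require for $a,b\in L$ and $c\in k$ that

- **(B1)** $\sum (a'\circ\iota(c))\otimes a''=\sum a'\otimes(a''\circ\iota(c))$;
- **(B2)** $\Delta e=e\otimes e$ and $\Delta(a\circ b)=\sum (a'\circ b')\otimes(a''\circ b'')$;
- **(B3)** $\varepsilon(e)=1$ and $\varepsilon(a\circ b)=\varepsilon\big(a\circ\iota(\varepsilon(b))\big)$.

When $\iota(k)$ is central, as it always is for $k=\mathbb Q$, this is an ordinary cocommutative bialgebra.

The plethory $S(L)$ is the symmetric algebra $\operatorname{Sym}_kL$, with $e$ and $\circ$ extending those of $L$, and with
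$$a(x+y)=a(x)+a(y),\qquad a(xy)=\sum a'(x)a''(y),\qquad a(c)=\varepsilon(a\circ\iota(c)) \tag{1}$$
for $a\in L$. These conditions determine the plethory structure, because an algebra map out of $\operatorname{Sym}_kL$ is determined by its values on $L$. A plethory is *linear* if it is isomorphic to some $S(L)$.

The word "twisted" does not appear in [C], but the structure on $L$ used there is that of [BW], which is twisted. The remark at the end of §3 shows that the theorem must be read this way.

## 3. The proof

Let $k$ be a field of characteristic zero. Let $P$ be a biring over $k$, and let $L\subseteq P$ be its space of additive elements.

**Lemma 1.** *For every $f\in P$, the function $\mathbb N\to k$, $n\mapsto f(n)$, is a polynomial.*

*Proof.* Write $f(xy+z)=\sum_{i=1}^r g_i(x,z)\,h_i(y)$. Let $V$ be the $k$-span of the functions
$$\mathbb Q\to k,\qquad t\mapsto f(ut+v)\qquad(u,v\in\mathbb Q).$$
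They all lie in the span of the functions $t\mapsto h_i(t)$, so $\dim V\le r$. The space $V$ is stable under affine substitutions in $t$. Hence
$$(T\varphi)(t)=\varphi(t+1),\qquad (D_m\varphi)(t)=\varphi(mt)\quad(m\ge1)$$
define automorphisms of $V$. They satisfy $TD_m=D_mT^m$, so $T$ is conjugate to $T^m$. The finite set $E\subset\bar k^\times$ of eigenvalues of $T$ therefore satisfies
$$E=\{\lambda^m:\lambda\in E\}\qquad\text{for all } m\ge1.$$
Each $\lambda\in E$ thus has only finitely many distinct powers, and so is a root of unity. Taking $m$ divisible by all their orders gives $E\subseteq\{1\}$. Hence $(T-1)^r=0$. Regarding $f$ as an element of $V$, we get
$$f(n)=(T^nf)(0)=\sum_{j<r}\binom nj\big((T-1)^jf\big)(0).\qquad\blacksquare$$

A polynomial function from $\mathbb N^m$ to a $\mathbb Q$-vector space determines its coefficients, so we may compare coefficients freely. For $d\ge 0$, with the convention $0^0=1$, put
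$$P_d=\{f\in P: f(nx)=n^df(x)\text{ for all }n\in\mathbb N\}.$$

**Lemma 2.** *We have $P=\bigoplus_{d\ge0}P_d$, with $P_0=k$ and $P_1=L$.*

*Proof.* Write $f(yx)=\sum g_i(y)h_i(x)$ and set $y=n$. Applying Lemma 1 to the $g_i$ gives a finite expansion
$$f(nx)=\sum_d n^df_d(x),\qquad f_d\in P.$$
Comparing coefficients of $m^d$ in $f(m(nx))=f((mn)x)$ shows that $f_d\in P_d$. Setting $n=1$ gives $f=\sum f_d$. The sum of the $P_d$ is direct, because any such decomposition of $f$ is recovered from the coefficients of $f(nx)$. Setting $n=0$ in the definition of $P_0$ shows that $P_0=k$.

Clearly $L\subseteq P_1$. Conversely, let $f\in P_1$. Then $F(x,y)=f(x+y)$ satisfies $F(nx,ny)=nF(x,y)$, so $F$ lies in the part $(P_1\otimes k)\oplus(k\otimes P_1)$ of total degree one. Setting $y=0$, and then $x=0$, shows that its two components are $f(x)$ and $f(y)$. So $f\in L$. $\blacksquare$

It follows that $P^{\otimes m}=\bigoplus P_{d_1}\otimes\dots\otimes P_{d_m}$. The components of $F\in P^{\otimes m}$ are the coefficients of $F(n_1x_1,\dots,n_mx_m)$ as a polynomial in $n_1,\dots,n_m$. In particular, $L^{\otimes m}$ is a direct summand of $P^{\otimes m}$, and
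$$\text{the coefficient of } n_1\cdots n_m \text{ in } F(n_1x_1,\dots,n_mx_m)\text{ lies in } L^{\otimes m}. \tag{2}$$

**Lemma 3.** *The canonical algebra map $\mu\colon\operatorname{Sym}_kL\to P$ is bijective.*

*Proof.* The map $\mu$ sends $\operatorname{Sym}^dL$ into $P_d$. By Lemma 2, it suffices to invert it in each degree $d\ge1$. For $f\in P_d$, consider the coefficient of $n_1\cdots n_d$ in
$$f(n_1x_1+\dots+n_dx_d). \tag{3}$$
It lies in $L^{\otimes d}$ by (2). Let $\pi(f)$ be its image in $\operatorname{Sym}^dL$. The map $\pi$ is $k$-linear.

Setting every $x_i$ equal to $x$ turns (3) into $(n_1+\dots+n_d)^df(x)$. Hence $\mu\pi(f)=d!\,f$.

If $f=a_1\cdots a_d$ with $a_i\in L$, then (3) equals $\prod_i\sum_j n_ja_i(x_j)$. The coefficient of $n_1\cdots n_d$ is then $\sum_{\sigma\in\mathfrak S_d}a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(d)}$. Hence $\pi\mu$ is also multiplication by $d!$, and $\pi/d!$ is the inverse of $\mu$. $\blacksquare$

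**Proof of the Theorem.** Now let $P$ be a plethory. It remains to read off the structure on $L$. Let $a,b\in L$ and $c\in k$.

Put $(\Delta a)(x,y)=a(xy)$ and $\varepsilon(a)=a(1)$. Since $a(mx\cdot ny)=mn\,a(xy)$, statement (2) gives $\Delta a\in L\otimes L$. Multiplication in $W(R)$ is associative, commutative and unital, so $L$ is a cocommutative coalgebra.

Because $\gamma$ is a $k$-algebra map,
$$b_*(x+y)=b_*x+b_*y,\qquad b_*(xy)=\sum (b'_*x)(b''_*y),\qquad b_*1=\varepsilon(b).$$
The first identity shows that $a\circ b\in L$. The operation $\circ$ is always additive on the left, and on $L$ it is additive on the right because $a$ is additive. So $(L,\circ,e)$ is a ring. The map $\iota(c)=ce$ is a ring map $k\to L$, with
$$\iota(c)\circ a=ca,\qquad (a\circ\iota(c))(x)=a(cx).$$
We have $e(xy)=e(x)e(y)$ and $e(1)=1$. The remaining parts of (B1), (B2) and (B3) are, in order,
$$\begin{gathered}
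\sum a'(cx)\,a''(y)=a(cxy)=\sum a'(x)\,a''(cy),\\
(a\circ b)(xy)=a\Big(\sum (b'_*x)(b''_*y)\Big)=\sum (a'\circ b')(x)\,(a''\circ b'')(y),\\
(a\circ b)(1)=a(\varepsilon(b))=\big(a\circ\iota(\varepsilon(b))\big)(1).
\end{gathered}$$
Thus $L$ is a cocommutative twisted bialgebra. Its product and unit are those of $P$, and the formulas (1) hold in $P$ by construction. So the algebra isomorphism of Lemma 3 is an isomorphism of plethories $S(L)\to P$. $\blacksquare$

This also gives the categorical form of the theorem. For any cocommutative twisted bialgebra $L$, the additive elements of $S(L)$ are exactly $L$, since $\operatorname{Sym}^dL\subseteq S(L)_d$. Morphisms of plethories preserve additive elements. So $S$ is an equivalence from cocommutative twisted bialgebras to plethories.

**Remark.** The twist is necessary. For $k=\mathbb C$, restriction and extension of scalars give a comonad $W(R)=\mathbb C\otimes_{\mathbb R}R$. It is represented by $\mathbb C[e,s]$, where $e(c\otimes r)=cr$ and $s(c\otimes r)=\bar cr$. The additive element $s$ satisfies $s(ix)=-i\,s(x)$. In the plethory of an ordinary bialgebra, by contrast, every additive element satisfies $a(cx)=c\,a(x)$.

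## 4. Other base rings

This section is not needed for the Theorem.

**Proposition.** *The Theorem holds over every $\mathbb Q$-algebra $k$ whose nilradical $\mathfrak n$ is nilpotent. In particular, it holds over every noetherian or reduced $\mathbb Q$-algebra.*

*Proof.* After Lemma 1, the proof in §3 uses only that $k$ is a $\mathbb Q$-algebra. No flatness is needed, because $L^{\otimes m}$ is a direct summand of $P^{\otimes m}$. So it suffices to prove Lemma 1 over $k$.

Let $\delta=T-1$ act on functions $\mathbb Q\to k$. Call an ideal $J\subseteq k$ *good* if, for every $f\in P$, the function $\delta^Nf$ takes values in $J$ for all large $N$.

Given $f$, choose $r$ as in the proof of Lemma 1. For a prime $\mathfrak p$ of $k$, apply that proof to the functions obtained by composing with $k\to\operatorname{Frac}(k/\mathfrak p)$. It shows that $\delta^rf$ takes values in $\mathfrak p$. Since $r$ does not depend on $\mathfrak p$, the ideal $\mathfrak n$ is good.

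Suppose that $J$ is good. Write $f(x+y)=\sum g_i(x)h_i(y)$ and apply $\delta^N$ in each variable. For large $N$ and all $s,t\in\mathbb Q$, this gives
$$(\delta^{2N}f)(s+t)=\sum_i(\delta^Ng_i)(s)\,(\delta^Nh_i)(t)\in J^2.$$
So $J^2$ is good. Since $\mathfrak n$ is nilpotent, the zero ideal is good. Therefore $f(n)=\sum_j\binom nj(\delta^jf)(0)$ is a polynomial in $n$. $\blacksquare$

We make no claim about $\mathbb Q$-algebras whose nilradical is not nilpotent.

## References

[B] H. Brenner, *Module schemes in invariant theory*, arXiv:2404.10592.

[BH] G. M. Bergman and A. O. Hausknecht, *Cogroups and Co-rings in Categories of Associative Rings*, Math. Surveys Monogr. 45, Amer. Math. Soc., 1996.

[BW] J. Borger and B. Wieland, *Plethystic algebra*, Adv. Math. 194 (2005), 246–283.

[C] M. Carlson, *Classification of plethories in characteristic zero*, arXiv:1701.01314.

[G] M. J. Greenberg, *Algebraic rings*, Trans. Amer. Math. Soc. 111 (1964), 472–481.

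[M] S. Mondal, *$\mathbb G_a^{\mathrm{perf}}$-modules and de Rham cohomology*, arXiv:2101.03146.

[P] F. Patras, *La décomposition en poids des algèbres de Hopf*, Ann. Inst. Fourier 43 (1993), 1067–1087.

[ST] J.-P. Serre and J. Tate, *Good reduction of abelian varieties*, Ann. of Math. 88 (1968), 492–517.

[TW] D. O. Tall and G. C. Wraith, *Representable functors and operations on rings*, Proc. London Math. Soc. (3) 20 (1970), 619–643.
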